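\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\BH}{\mathbb{B}(\mathcal{H})}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{Operator Radii on Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

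\begin{abstract}
Ruan characterized the matrix norms that a subspace of $\BH$ inherits from the operator norm, and Itoh and Nagisa did the same for the numerical radius. These are the cases $\rho=1,2$ of the operator radii $w_\rho$. We prove the representation theorem for every $0<\rho\le\infty$. For $\rho\le2$, the axioms are the direct sum rule and one family of inequalities $\W(\alpha x\beta)\le\W(x)$. For $2<\rho<\infty$, where $w_\rho$ is not a norm, no family of this kind suffices, but a conditional version does. For $\rho=\infty$ we characterize the spectral radius. It follows that finitely many elements of a Banach algebra can be replaced by Hilbert space operators without changing the spectral radius of their linear pencil at any matrix point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a complex Hilbert space and $0<\rho<\infty$. An operator $T\in\BH$ belongs to the class $C_\rho$ of Sz.-Nagy and Foia\c{s} \cite{SF} if $T^k=\rho P_{\mathcal H}U^k|_{\mathcal H}$ for all $k\ge1$, with $U$ a unitary on a larger Hilbert space. The \emph{operator radius} of Holbrook \cite{Ho} and Williams \cite{Wi} is
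\[
w_\rho(T)=\inf\{t>0 : T/t\in C_\rho\}.
\]
Thus $w_1$ is the operator norm, $w_2$ is the numerical radius, and $w_\infty=\lim_{\rho\to\infty}w_\rho$ is the spectral radius $r$. If $\dim\mathcal H\ge2$, then $w_\rho$ is a norm exactly when $\rho\le2$. We evaluate $w_\rho$ on $\M_n(\BH)$ by letting this algebra act on $\mathcal H^n$.

Let $X$ be a complex linear space. By a \emph{matrix radius} on $X$ we mean a sequence of functions $\W_n:\M_n(X)\to[0,\infty)$ with $\W_n(\lambda x)=|\lambda|\W_n(x)$ for $\lambda\in\C$. It is \emph{definite} if it vanishes only at $0$. A \emph{$w_\rho$-representation} of $(X,\W)$ is an injective linear map $\varPhi:X\to\BH$ such that
\[
w_\rho([\varPhi(x_{ij})])=\W_n([x_{ij}])\qquad\text{for all } n \text{ and } [x_{ij}]\in\M_n(X).
\]
Ruan \cite{Ru} proved that a sequence of norms has a $w_1$-representation if and only if it satisfies $\W(\alpha x\beta)\le\|\alpha\|\|\beta\|\W(x)$ for scalar matrices $\alpha,\beta$, together with
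\begin{equation}
\W(x\oplus y)=\max\{\W(x),\W(y)\}. \tag{WI}
\end{equation}
Itoh and Nagisa \cite[Theorem 2.1]{IN} proved that it has a $w_2$-representation if and only if it satisfies (WI) and $\W(\alpha x\alpha^*)\le\|\alpha\|^2\W(x)$.

In this paper we solve the same problem for all $0<\rho\le\infty$. Consider the following conditions, in which $x\in\M_m(X)$, $\alpha\in\M_{n,m}(\C)$, $\beta\in\M_{m,n}(\C)$ and $p^\perp=1-p$.

\medskip
\noindent(W$_\rho$II) \ $\W(\alpha x\beta)\le\W(x)$ whenever
\[
\left\|\mat{0}{\alpha}{\beta}{(\rho-1)(\beta\alpha-1)}\right\|\le1.
\]

\noindent(W$_\rho$III) \ $\W(\alpha x\beta)\le\W(x)$ whenever there are orthogonal projections $p,q\in\M_m(\C)$ with
\begin{equation}\label{van}
\alpha xp^\perp=0,\qquad q^\perp x\beta=0,\qquad q^\perp xp^\perp=0
\end{equation}
and
\begin{equation}\label{adm}
\left\|\mat{0}{\alpha}{\beta}{(\rho-1)(\beta\alpha-pq)}\right\|\le1.
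\end{equation}
The first condition is the case $p=q=1$ of the second.

In Section 2 we show that, for $0<\rho<\infty$, a definite matrix radius has a $w_\rho$-representation if and only if it satisfies (WI) and (W$_\rho$III). For $\rho\le2$, condition (W$_\rho$II) is enough, and at $\rho=1$ and $\rho=2$ it is the axiom of Ruan and of Itoh--Nagisa respectively. The bound $\rho\le2$ is sharp in a strong sense. For $\rho>2$, a matrix radius can satisfy (WI) and \emph{every} inequality $\W(\alpha x\beta)\le k\W(x)$ that is valid for $w_\rho$, and still have no representation.

In Section 3 we treat $\rho=\infty$ and give the application to Banach algebras. In Section 4 we compare different values of $\rho$, and we find the smallest and the largest $\rho$-radius over a given operator space.

The matrix gauges of Effros and Winkler \cite{EW} and their representation by Russell \cite{Rus} extend Ruan's theorem in another direction, within the convex setting. Operator radii of concrete tuples and homomorphisms are studied in \cite{KV,Po,BCK}. Spectral radii attached to operator spaces were introduced by Shalit and Shamovich \cite{SS} and studied further in \cite{SSS}. We know of no earlier abstract characterization for any $\rho\ne1,2$.

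The proof in \cite{IN} applies the Hahn--Banach theorem to the unit balls of $\W$, which need not be convex when $\rho>2$. We work instead in an algebra of formal power series over $X$, where Davis's criterion for $C_\rho$ \cite{Da} becomes a norm condition. This algebra is represented by means of the Blecher--Ruan--Sinclair theorem \cite{BRS}. Building universal operator algebras in this way is an idea of Blecher and Paulsen \cite{BP}, and it was applied to Agler's factorization theorem in \cite{LMP}. Since \cite{BRS} rests on Ruan's theorem, we do not obtain an independent proof of the case $\rho=1$.

\section{$\rho$-radius operator spaces}

In this section $0<\rho<\infty$ and $c=\rho-1$. The letters $\alpha,\beta,\gamma,\delta,\kappa$ denote scalar matrices. Linear maps are applied to matrices entrywise, and we omit the subscript $n$. A \emph{$\rho$-radius operator space} is a linear space with a definite matrix radius that satisfies (WI) and (W$_\rho$III).

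\begin{thm}\label{main}
For a definite matrix radius $\W$ on $X$, the following are equivalent.
\begin{enumerate}
\item $(X,\W)$ has a $w_\rho$-representation.
\item $\W$ satisfies {\rm(WI)} and {\rm(W$_\rho$III)}.
\end{enumerate}
If $\rho\le2$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] $\W$ satisfies {\rm(WI)} and {\rm(W$_\rho$II)}.
\end{enumerate}
\end{thm}

We begin with the facts about $w_\rho$ that are needed. It is absolutely homogeneous, and $w_\rho(T)\le1$ if and only if $T\in C_\rho$ \cite{Ho}. In particular $r(T)\le w_\rho(T)$ and $\|T\|\le\rho w_\rho(T)$. Put
\[
F(T)=F_\rho(T)=T(\rho-cT)^{-1}.
\]
Davis's criterion (\cite{Da}, see also \cite[Section 2]{KV}) reads as follows.

\medskip
\noindent(D) \ \emph{$w_\rho(T)\le1$ if and only if $z\mapsto F(zT)$, defined near $0$, extends to a holomorphic function on the open unit disc $\mathbb D$ whose values are contractions.}
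\medskip

In that case $\|F(zT)\|\le|z|$ by the Schwarz lemma. Moreover $\rho-czT$ has the inverse $(1+cF(zT))/\rho$ for all $z\in\mathbb D$, by analytic continuation. It follows from (D) that $w_\rho$ satisfies (WI) and that
\begin{gather}
w_\rho(T)<1\ \Longrightarrow\ r(cT/\rho)<1\ \text{ and }\ \|F(T)\|<1,\label{strict}\\
T^2=0\ \Longrightarrow\ w_\rho(T)=\|T\|/\rho,\label{nil}\\
w_\rho(\alpha T\beta)\le\rho^{-1}\bigl(\|\alpha\|\|\beta\|+|c|\|\beta\alpha\|\bigr)\|T\|.\label{upper}
\end{gather}
For \eqref{upper}, estimate $F(z\alpha T\beta)=z\alpha T(\rho-cz\beta\alpha T)^{-1}\beta$ by the geometric series.

Let $\cA=\prod_{k\ge0}X^{\otimes k}$ be the algebra of formal power series over $X$, with the tensor product as multiplication. If $s\in\M_m(\cA)$ has no constant term, then $1-s$ is invertible and $F(s)$ is defined. The map $F$ is injective on such matrices, since $s=\rho F(s)(1+cF(s))^{-1}$.

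For a scalar matrix $U=\smat{\kappa}{\alpha}{\beta}{\delta}$ we write
\[
U[s]=\kappa+\alpha s(1-\delta s)^{-1}\beta .
\]
For operator matrices $S$ we have the standard estimate
\begin{equation}\label{transfer}
\|U\|\le1,\ \|S\|<1\ \Longrightarrow\ \|U[S]\|\le1 .
\end{equation}
Indeed, if $u=(1-\delta S)^{-1}\beta h$, then $U$ maps $(h,Su)$ to $(U[S]h,u)$, and $\|Su\|\le\|u\|$.

The next two identities hold for matrices $s,y$ over $\cA$ without constant term, and for operator matrices of small norm. If $g=\alpha s(1-\gamma s)^{-1}\beta$ and $\lambda\in\C$, then
\begin{equation}\label{feedback}
\alpha s\bigl(1-(\gamma+\lambda\beta\alpha)s\bigr)^{-1}\beta=g(1-\lambda g)^{-1}.
\end{equation}
To see this, put $v=s(1-\gamma s)^{-1}$. The left side is then $\alpha v(1-\lambda\beta\alpha v)^{-1}\beta=\sum_{k\ge0}\lambda^kg^{k+1}$. For $\lambda=c$ the right side of \eqref{feedback} is $F(\rho g)$. Also $F(y)(1-\delta F(y))^{-1}=s(1-(c+\delta)s)^{-1}$ with $s=y/\rho$. Hence, with $\gamma=\delta+c(1-\beta\alpha)$,
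\begin{equation}\label{key}
\alpha F(y)(1-\delta F(y))^{-1}\beta=F\Bigl(\sum_{k\ge0}\rho^{-k}\alpha y(\gamma y)^k\beta\Bigr).
\end{equation}

The first lemma supplies the Hilbert space, both here and in the later sections.

\begin{lem}\label{real}
Let $\cS$ be a nonempty set of square matrices over $\cA$ without constant term, closed under direct sums. There are a unital subalgebra $\cB\subset\cA$ and a unital homomorphism $\pi:\cB\to\BH$ with the following properties, where $g\in\M_n(\cB)$ has no constant term.
\begin{enumerate}
\item Every $s\in\cS$ has entries in $\cB$, and $\|\pi(s)\|\le1$.
\item If $\|\pi(g)\|<1$, then $g=\alpha s(1-\delta s)^{-1}\beta$ for some $s\in\cS$ and some contraction $\smat0\alpha\beta\delta$.
\item If $r(\pi(g))<1$, then $(1-g)^{-1}\in\M_n(\cB)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cR$ be the set of all rectangular matrices $U[s]$ with $s\in\cS$ and $\|U\|\le1$. It contains $\cS$ and all scalar contractions, and it is closed under direct sums. It is also closed under products of compatible sizes, because $U_1[s_1]\,U_2[s_2]=U[s_1\oplus s_2]$ for the contraction
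\[
U=\begin{bmatrix}\kappa_1&\alpha_1&0\\ \beta_1&\delta_1&0\\0&0&1\end{bmatrix}
\begin{bmatrix}\kappa_2&0&\alpha_2\\0&1&0\\ \beta_2&0&\delta_2\end{bmatrix}.
\]
It follows that $\cR_n=\cR\cap\M_n(\cA)$ is absolutely convex, that $\cB=\bigcup_{t>0}t\cR_1$ is a unital algebra, and that $\M_n(\cB)=\bigcup_{t>0}t\cR_n$.

The Minkowski functionals $\|\cdot\|_n$ of the sets $\cR_n$ are submultiplicative seminorms that satisfy Ruan's axioms. We have $\|1\|_1=1$, since the constant term of an element of $\cR$ is a contraction. The set $J=\{b:\|b\|_1=0\}$ is an ideal, and the null space of $\|\cdot\|_n$ is $\M_n(J)$.

The Blecher--Ruan--Sinclair theorem \cite{BRS} states that an algebra with an identity of norm one, and with submultiplicative matrix norms satisfying Ruan's axioms, has a unital completely isometric homomorphism into some $\BH$. Applying it to the completion of $\cB/J$, we obtain $\pi$ with $\|\pi(g)\|=\|g\|_n$ for all $g\in\M_n(\cB)$. This proves (1) and (2).

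For (3), choose $k\ge1$ and $\theta$ with $\|\pi(g^k)\|<\theta<1$. By (2) we can write $g^k/\theta=\alpha s(1-\delta s)^{-1}\beta$ with $\smat0\alpha\beta\delta$ a contraction. Put $\tau=\sqrt{1-\theta}$ and
\[
U=\mat{0}{\tau\alpha}{\tau\beta}{\delta+\theta\beta\alpha}.
\]
Given vectors $h,v$, let $h'=\tau h+\theta\alpha v$. The Cauchy--Schwarz inequality gives $\|h'\|^2\le\|h\|^2+\theta\|\alpha v\|^2$. Therefore
\begin{align*}
\|U(h,v)\|^2&=\tau^2\|\alpha v\|^2+\|\beta h'+\delta v\|^2\\
&\le\tau^2\|\alpha v\|^2+\|h'\|^2+\|v\|^2-\|\alpha v\|^2\le\|h\|^2+\|v\|^2 .
\end{align*}
So $U[s]\in\cR_n$, and $U[s]=\tau^2\theta^{-1}g^k(1-g^k)^{-1}$ by \eqref{feedback}. Hence $(1-g^k)^{-1}$ lies in $\M_n(\cB)$, and so does $(1-g)^{-1}=(1+g+\dots+g^{k-1})(1-g^k)^{-1}$.
\end{proof}

The next two lemmas use the following observation.

\medskip
\noindent$(*)$ \ \emph{If \eqref{van} holds, then adding a matrix $\alpha_1q^\perp$ to $\alpha$, or a matrix $p^\perp\beta_1$ to $\beta$, preserves both \eqref{van} and the product $\alpha x\beta$. In particular, $\alpha$ and $\beta$ may be replaced by $\alpha q$ and $p\beta$.}

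\begin{lem}\label{proj}
Let $y\in\M_m(X)$, and suppose that $\alpha y(\gamma y)^k\beta=0$ in $\M_n(\cA)$ for all $k\ge1$. Then there are projections $p,q\in\M_m(\C)$ such that $p\gamma q=0$, the data $(y,\alpha q,p\beta,p,q)$ satisfy \eqref{van}, and $(\alpha q)y(p\beta)=\alpha y\beta$.
\end{lem}

\begin{proof}
Write $y=\sum_jy_j\otimes a_j$ with $y_j\in\M_m(\C)$ and linearly independent $a_j\in X$. Comparing coefficients gives
\[
\alpha y_{j_0}\gamma y_{j_1}\cdots\gamma y_{j_k}\beta=0\qquad(k\ge1).
\]
Let $N\subset\C^m$ be the span of the ranges of all $\gamma y_{j_1}\cdots\gamma y_{j_k}\beta$ with $k\ge1$, and let $V=\sum_jy_j(N+\ran\beta)$. Then $\alpha y_jN=0$ and $\gamma V\subset N$. Let $p$ and $q$ be the projections onto $N^\perp$ and $V$. Then $p\gamma q=0$, and \eqref{van} holds for $(y,\alpha,\beta,p,q)$. Now apply $(*)$.
\end{proof}

The range $\rho\le2$ is distinguished by a matrix completion in the style of Parrott \cite{Pa}.

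\begin{lem}\label{complete}
If $\rho\le2$, then {\rm(W$_\rho$II)} implies {\rm(W$_\rho$III)}.
\end{lem}

\begin{proof}
Assume \eqref{van} and \eqref{adm}. By $(*)$, and by compressing the matrix in \eqref{adm}, we may assume $\alpha=\alpha q$ and $\beta=p\beta$. We claim that there is $\beta_1=p^\perp\beta_1$ such that $\tilde\beta=\beta+\beta_1$ satisfies
\begin{equation}\label{half}
\left\|\mat{0}{\alpha}{\tilde\beta}{c(\tilde\beta\alpha-q)}\right\|\le1.
\end{equation}
Applying \eqref{adm} to the vectors $(h-c\alpha v,v)$ shows that the Hermitian form
\[
\Delta(h,v)=\|h-c\alpha v\|^2+\|v\|^2-\|\alpha v\|^2-\|\beta h-cpv\|^2
\]
is nonnegative on $\C^n\oplus\ran q$. Since $|c|\le1$ and $\|\alpha\|\le1$,
\[
\Delta(0,v)-\|cp^\perp v\|^2=(1-c^2)(\|v\|^2-\|\alpha v\|^2)\ge0 .
\]
So the map $(0,v)\mapsto-cp^\perp v$ is contractive for the Hilbertian seminorm $\Delta^{1/2}$. It therefore extends to a linear map from $\C^n\oplus\ran q$ to $\ran p^\perp$ that is contractive for this seminorm. The extension has the form $(h,v)\mapsto\beta_1h-cp^\perp v$. The inequality $\|\beta_1h-cp^\perp v\|^2\le\Delta(h,v)$ says that
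\[
\|\alpha v\|^2+\|\tilde\beta h-cv\|^2\le\|h-c\alpha v\|^2+\|v\|^2 .
\]
Thus the matrix in \eqref{half} is contractive on $\C^n\oplus\ran q$. It vanishes on $0\oplus\ker q$, so the claim follows.

Now take the adjoint of \eqref{half}, and apply the claim to $(\tilde\beta^*,\alpha^*,q,1)$ in place of $(\alpha,\beta,p,q)$. We obtain $\tilde\alpha=\alpha+\alpha_1q^\perp$ such that $(\tilde\alpha,\tilde\beta)$ satisfies the norm condition in (W$_\rho$II). By $(*)$, $\W(\alpha x\beta)=\W(\tilde\alpha x\tilde\beta)\le\W(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{complete}, it remains to prove that (1) and (2) are equivalent.

(1) $\Rightarrow$ (2). Let $T\in\M_m(\BH)$ satisfy $w_\rho(T)\le1$, and assume \eqref{van} for $T$ and \eqref{adm}. Put $\delta=c(\beta\alpha-pq)$. Then
\[
\gamma=\delta+c(1-\beta\alpha)=c(q^\perp+p^\perp q).
\]
By \eqref{van}, both $\gamma T\beta$ and $\gamma Tp^\perp$ have range in $\ran p^\perp$. So does $(\gamma T)^k\beta$ for every $k\ge1$, and hence $\alpha T(\gamma T)^k\beta=0$. By \eqref{key},
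\[
F(z\alpha T\beta)=\alpha F(zT)(1-\delta F(zT))^{-1}\beta
\]
for small $z$. Since $\|F(zT)\|\le|z|$, the right side is holomorphic on $\mathbb D$, and it is contractive by \eqref{transfer}. By (D), $w_\rho(\alpha T\beta)\le1$.

(2) $\Rightarrow$ (1). The set $\cS=\{F(y):\W(y)\le1\}$, with $y$ ranging over square matrices over $X$, is closed under direct sums by (WI). Take $\cB$ and $\pi$ from Lemma \ref{real}. If $a\in X$ and $t>0$ is small, then $y=\smat{0}{ta}{0}{0}$ satisfies $\W(y)\le1$ and $F(y)=y/\rho$. Hence $X\subset\cB$, and we put $\varPhi=\pi|_X$.

Let $\W(y)\le1$ and $z\in\mathbb D$. Then $F(zy)\in\cS$, so $\rho-czy$ has the inverse $(1+cF(zy))/\rho$ over $\cB$. Therefore $F(z\varPhi(y))=\pi(F(zy))$ is defined and contractive. By (D) and homogeneity, $w_\rho(\varPhi(y))\le\W(y)$ for all $y$.

Conversely, let $x\in\M_n(X)$ satisfy $w_\rho(\varPhi(x))<1$. By \eqref{strict} and Lemma \ref{real}(3), we have $F(x)\in\M_n(\cB)$ and $\|\pi(F(x))\|=\|F(\varPhi(x))\|<1$. By Lemma \ref{real}(2),
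\[
F(x)=\alpha F(y)(1-\delta F(y))^{-1}\beta,\qquad \W(y)\le1,\quad\left\|\mat0\alpha\beta\delta\right\|\le1 .
\]
Put $\gamma=\delta+c(1-\beta\alpha)$. By \eqref{key} and the injectivity of $F$,
\[
x=\sum_{k\ge0}\rho^{-k}\alpha y(\gamma y)^k\beta .
\]
The left side is homogeneous of degree one. So $x=\alpha y\beta$, and the terms with $k\ge1$ vanish. Take $p,q$ from Lemma \ref{proj}, and put $\alpha'=\alpha q$ and $\beta'=p\beta$. Since $p\gamma q=0$,
\[
\mat{0}{\alpha'}{\beta'}{c(\beta'\alpha'-pq)}=\mat100p\mat0\alpha\beta\delta\mat100q ,
\]
which is a contraction. Now (W$_\rho$III) gives $\W(x)=\W(\alpha'y\beta')\le\W(y)\le1$.

By homogeneity, $w_\rho(\varPhi(x))=\W(x)$ for all $x$. The map $\varPhi$ is injective because $\W$ is definite.
\end{proof}

\begin{cor}[\cite{Ru}, \cite{IN}]
Every operator space has a $w_1$-representation, and every numerical radius operator space in the sense of \cite{IN} has a $w_2$-representation.
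\end{cor}

\begin{proof}
Testing on the vectors $(h-c\alpha v,v)$ shows that the norm condition in (W$_\rho$II) is equivalent to
\[
\mat{1-\beta^*\beta}{(\rho-1)(\beta^*-\alpha)}{(\rho-1)(\beta-\alpha^*)}{\rho(2-\rho)(1-\alpha^*\alpha)}\ge0 .
\]
For $\rho=1$ this means $\|\alpha\|,\|\beta\|\le1$. For $\rho=2$ it means $\beta=\alpha^*$ and $\|\alpha\|\le1$.
\end{proof}

For $\rho>2$ one might hope that a better choice of inequalities would make the projections in (W$_\rho$III) unnecessary. This is not so. Let
\[
k(\alpha,\beta)=\sup\{w_\rho(\alpha T\beta):T\in\M_m(\mathbb B(\ell^2)),\ w_\rho(T)\le1\}
\]
be the best constant in the concrete inequality.

\begin{prop}\label{nogo}
Let $2<\rho<\infty$. There is a definite matrix radius $\W$ on $\C^2$ that satisfies {\rm(WI)} and
\[
\W(\alpha x\beta)\le k(\alpha,\beta)\W(x)\qquad\text{for all }x,\alpha,\beta,
\]
but has no $w_\rho$-representation.
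\end{prop}

\begin{proof}
Write $k=k(\alpha,\beta)$. Testing on $T=\rho\gamma\otimes N$ with $\|\gamma\|=\|N\|=1$ and $N^2=0$, we get $\|\alpha\|\|\beta\|\le k$ from \eqref{nil}.

Suppose that $E=\beta\alpha$ is singular. We show that $\|E\|\le2k/\rho$, and may assume $E\ne0$. Choose orthonormal vectors $a,b$ with $\|Ea\|=\|E\|$ and $Eb=0$. By Bessel's inequality, one of the two vectors $u=(a\pm b)/\sqrt2$ satisfies $|\langle Ea,u\rangle|^2\le\|E\|^2/2$. Since $Eu=Ea/\sqrt2$, there is a unit vector $v\perp u$ with $|\langle Eu,v\rangle|\ge\|E\|/2$. The matrix $T=\rho uv^*$ has $w_\rho(T)=1$, so
\[
k\ge r(\alpha T\beta)=\rho|\langle Eu,v\rangle|\ge\rho\|E\|/2 .
\]
Put $\theta=(3\rho-2)/\rho^2$, and note that $\theta<1$ because $\rho>2$. Then \eqref{upper} gives
\begin{equation}\label{loss}
w_\rho(\alpha T\beta)\le\theta k\|T\|\qquad\text{for all $T$, if $\beta\alpha$ is singular.}
\end{equation}

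We regard $x\in\M_m(\C^2)$ as a pair $(x_1,x_2)$ of scalar matrices. Fix a unit vector $\xi\in\ell^2$. Let $V(x)$ be the infimum of $w_\rho(T)$ over all $T\in\mathbb B(\C^m\otimes\ell^2)$ such that
\[
T(u\otimes\xi)=x_1u\otimes\xi\qquad\text{for all }u\in\ker x_2 .
\]
Define
\[
\W(x)=\max\{\|x_1\|,\ \|x_2\|,\ V(x)/\theta\}.
\]
This is a definite matrix radius. Taking direct sums of operators gives $V(x\oplus y)\le\max\{V(x),V(y)\}$. There is a unitary from $\C^{m+n}\otimes\ell^2$ onto $\C^m\otimes\ell^2$ that sends $(u\oplus0)\otimes\xi$ to $u\otimes\xi$ for all $u\in\C^m$. Hence $V(x)\le V(x\oplus y)$, and likewise for $y$. So (WI) holds.

Suppose that $\alpha$ is injective. Then $\beta$ maps $\ker(\alpha x_2\beta)$ into $\ker x_2$. If $T$ is allowed in the definition of $V(x)$, then $\alpha T\beta$ is allowed for $V(\alpha x\beta)$. Thus $V(\alpha x\beta)\le kV(x)$. If $\alpha$ is not injective, then \eqref{loss} gives $V(\alpha x\beta)\le w_\rho(\alpha x_1\beta)\le\theta k\|x_1\|$. In both cases $\W(\alpha x\beta)\le k\W(x)$.

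Finally, let $x_1=\smat0001$ and $x_2=\smat0100$. Then $x_1$ vanishes on $\ker x_2$, so $\W(x)=1$. Conditions \eqref{van} and \eqref{adm} hold with $\alpha=[\,0\ \ 1\,]$, $\beta=\alpha^*$, $p=\beta\alpha$ and $q=1$. But $\alpha x\beta=(1,0)$, and $V((1,0))\ge1$ because $w_\rho\ge r$. So $\W(\alpha x\beta)\ge1/\theta>\W(x)$, and (W$_\rho$III) fails.
\end{proof}

\section{Spectral radius operator spaces}

We turn to $\rho=\infty$. Now $\W$ is not assumed to be definite. Let $\Omega$ be the set of all square matrices $x$ over $X$ with $\W(x)<1$. The conditions are as follows.

\medskip
\noindent(W$_\infty$I) \ $\W\left(\smat xz0y\right)=\max\{\W(x),\W(y)\}$ for square $x,y$ and all $z$.

\medskip
\noindent(W$_\infty$II) \ $\W(\gamma x\gamma^{-1})=\W(x)$ for invertible $\gamma$.

\medskip
\noindent(W$_\infty$III) \ There is a function $\varepsilon:\Omega\to(0,1)$ such that
\[
\W\bigl((1+\delta e)(x_1\oplus\dots\oplus x_l)\bigr)\le1,\qquad e=\varepsilon(x_1)1\oplus\dots\oplus\varepsilon(x_l)1,
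\]
for all $l$, all $x_1,\dots,x_l\in\Omega$ and all scalar contractions $\delta$.
\medskip

The last condition says that each point of $\Omega$ tolerates small scalar perturbations, with a tolerance that survives in direct sums.

\begin{thm}\label{spec}
A matrix radius $\W$ on $X$ has a $w_\infty$-representation if and only if it satisfies {\rm(W$_\infty$I)}, {\rm(W$_\infty$II)} and {\rm(W$_\infty$III)}.
\end{thm}

\begin{proof}
Suppose that $\W=r\circ\varPhi$. The first two conditions are standard. For $x\in\Omega$ put $G(x)=\varPhi(x)(1-\varPhi(x))^{-1}$, and choose $\varepsilon(x)\in(0,1)$ with $\varepsilon(x)\|G(zx)\|<1$ for all $|z|\le1$. For $x=x_1\oplus\dots\oplus x_l$ and $|z|\le1$,
\begin{equation}\label{factor}
1-z(1+\delta e)\varPhi(x)=\bigl(1-\delta eG(zx)\bigr)\bigl(1-z\varPhi(x)\bigr),
\end{equation}
and both factors on the right are invertible. This proves (W$_\infty$III).

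Conversely, assume the three conditions. Let $\cS$ consist of all $ey(1-y)^{-1}$, where $y=y_1\oplus\dots\oplus y_l$ with $y_i\in\Omega$, and $e$ is the corresponding diagonal matrix. Take $\cB$ and $\pi$ from Lemma \ref{real}. By (W$_\infty$I), $\smat0a00\in\Omega$ for all $a\in X$. Hence $X\subset\cB$, and we put $\varPhi=\pi|_X$.

If $y\in\Omega$ and $|z|\le1$, then $zy\in\Omega$, so $1-zy$ is invertible over $\cB$. Thus $r(\varPhi(y))<1$. By homogeneity, $r\circ\varPhi\le\W$.

Now let $x\in\M_n(X)$ satisfy $r(\varPhi(x))<1$. By Lemma \ref{real}(3), $x(1-x)^{-1}\in\M_n(\cB)$. Applying Lemma \ref{real}(2) to a small multiple of it, we get
\[
x(1-x)^{-1}=\alpha s(1-\delta s)^{-1}\beta,\qquad s=ey(1-y)^{-1}\in\cS,\quad\|\delta\|\le1 .
\]
Put $y'=(1+\delta e)y$. Then $\W(y')\le1$ by (W$_\infty$III), and
\[
s(1-\delta s)^{-1}=ey(1-y')^{-1}=e(1+\delta e)^{-1}y'(1-y')^{-1}.
\]
With $\alpha'=\alpha e(1+\delta e)^{-1}$, comparison of degrees gives $x^k=\alpha'(y')^k\beta$ for all $k\ge1$. Put
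\[
\tilde y=y'\oplus0_n,\qquad\tilde\alpha=[\,\alpha'\ \ \ 1-\alpha'\beta\,],\qquad\tilde\beta=\begin{bmatrix}\beta\\1\end{bmatrix}.
\]
Then $\W(\tilde y)\le1$, and $x^k=\tilde\alpha\tilde y^k\tilde\beta$ for all $k\ge0$.

We finish with the classical state space argument. Write $x=\sum_jx_j\otimes a_j$ and $\tilde y=\sum_j\tilde y_j\otimes a_j$ with linearly independent $a_j\in X$. For a word $w=j_1\cdots j_k$ put $x_w=x_{j_1}\cdots x_{j_k}$, and define $\tilde y_w$ in the same way. Then $x_w=\tilde\alpha\tilde y_w\tilde\beta$ for all words $w$, including the empty one.

The span $L$ of the ranges of all $\tilde y_w\tilde\beta$ is invariant under each $\tilde y_j$. The map $\tilde\alpha$ sends $L$ onto $\C^n$, and $\tilde\alpha\tilde y_j=x_j\tilde\alpha$ on $L$. So $L_0=L\cap\ker\tilde\alpha$ is also invariant, and the action of $(\tilde y_j)$ on $L/L_0$ is similar to $(x_j)$. Therefore $\tilde y$ is similar to a block upper triangular matrix that has $x$ as a diagonal block. By (W$_\infty$I) and (W$_\infty$II), $\W(x)\le\W(\tilde y)\le1$.

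By homogeneity, $r\circ\varPhi=\W$. To make $\varPhi$ injective, add the direct summand $a\mapsto\smat{0}{\iota(a)}{0}{0}$, where $\iota$ is any injective linear map of $X$ into the operators on a Hilbert space. This does not change $r\circ\varPhi$.
\end{proof}

\begin{cor}\label{banach}
Let $b_1,\dots,b_d$ be elements of a complex Banach algebra $\mathcal D$. There are operators $T_1,\dots,T_d$ on a Hilbert space such that
\[
r\Bigl(\sum_jx_j\otimes b_j\Bigr)=r\Bigl(\sum_jx_j\otimes T_j\Bigr)
\]
for all $n$ and all $x_1,\dots,x_d\in\M_n(\C)$.
\end{cor}

\begin{proof}
We may assume that $\mathcal D$ is unital. On $X=\C^d$ put $\psi(x)=\sum_jx_j\otimes b_j$ and $\W=r\circ\psi$. Only (W$_\infty$III) needs proof. Give $\M_n(\C)\otimes\mathcal D$ the projective tensor norm $\|\cdot\|_\wedge$, with the operator norm on $\M_n(\C)$. This norm is submultiplicative and subadditive on direct sums, and multiplication by scalar contractions does not increase it.

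By upper semicontinuity of $r$, the set $\Omega_m=\Omega\cap\M_m(X)$ is open. The function $G(x)=\psi(x)(1-\psi(x))^{-1}$ is holomorphic on it. We claim that for every compact $K\subset\Omega_m$,
\[
M(K)=\sup\{\|G(y_1)\oplus\dots\oplus G(y_l)\|_\wedge:\ l\ge1,\ y_i\in K\}<\infty .
\]
By a finite covering we may assume that $K$ is a closed polydisc in $\Omega_m$. The Taylor expansion at its centre has the form $G(y)=\sum_\nu t_\nu(y)G_\nu$, with scalar functions $|t_\nu|\le1$ on $K$ and $\sum_\nu\|G_\nu\|_\wedge<\infty$. Then
\[
\bigoplus_iG(y_i)=\sum_\nu\operatorname{diag}\bigl(t_\nu(y_1),\dots,t_\nu(y_l)\bigr)\otimes G_\nu
\]
has norm at most $\sum_\nu\|G_\nu\|_\wedge$, which proves the claim.

Write $\Omega=\bigcup_{j\ge1}K_j$, where each $K_j$ is a compact balanced subset of some $\Omega_m$. Put $\varepsilon(y)=2^{-j}/(1+M(K_j))$, where $j$ is the first index with $y\in K_j$. Let $y=y_1\oplus\dots\oplus y_l$ with $y_i\in\Omega$. Grouping the summands by their indices $j$, we get $\|eG(zy)\|_\wedge<1$ for $|z|\le1$. Now \eqref{factor}, with $\psi$ in place of $\varPhi$, gives (W$_\infty$III).
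\end{proof}

For instance, let $b_j$ be the left creation operators on the $\ell^p$-space of words in $d$ letters, $1\le p<\infty$. Then $r(\sum_jx_j\otimes b_j)=\lim_k(\sum_{|w|=k}\|x_w\|^p)^{1/(pk)}$. So this $p$-norm joint spectral radius is, for all matrix sizes at once, the spectral radius of a single Hilbert space pencil.

\begin{example}
By Vesentini's theorem \cite{Ve}, the logarithm of the spectral radius is plurisubharmonic. Condition (W$_\infty$III) cannot be replaced by this property on each matrix level, even together with continuity.

For each $k$, choose a nonzero homogeneous polynomial $P_k$ in two noncommuting variables that vanishes on all pairs of matrices of size at most $k$. It exists because there are $2^d$ words of length $d$, while the functions they define on $\M_k(\C)^2$ span a space whose dimension grows polynomially in $d$. Let $d_k$ be its degree, and normalize it so that some word $j_1\cdots j_{d_k}$ has coefficient $1$. On $X=\C^2$ put
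\[
\W(x)=\sup_k\,k\,r(P_k(x))^{1/d_k}.
\]
On $\M_n(X)$ only the terms $k<n$ contribute. So $\W_n$ is finite and continuous, $\log\W_n$ is plurisubharmonic or identically $-\infty$, and (W$_\infty$I) and (W$_\infty$II) hold.

Let $x_j$ be the sum of the matrix units $E_{i,i+1}$ with $j_i=j$, the indices being taken modulo $d_k$. Then $x_1,x_2$ are contractions, and $P_k(x)$ is diagonal with first entry $1$. Hence $\W(x)\ge k$, so $\W$ is unbounded on pairs of contractions. On such pairs $r(x_1\otimes T_1+x_2\otimes T_2)\le\|T_1\|+\|T_2\|$. Thus $\W$ has no $w_\infty$-representation.
\end{example}

\section{Operator radii and operator spaces}

We return to finite $\rho$, and first compare the classes for different values of $\rho$. The tensor formula used below is due to Mathias and Okubo \cite{MO} when $\sigma=2$, and the case $\sigma=2-\rho$ is the reciprocity law of Ando and Nishio \cite{AN}.

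\begin{prop}
Every $\rho$-radius operator space is a $\sigma$-radius operator space if and only if $|\rho-1|\le|\sigma-1|$. In particular, a numerical radius operator space has a $w_\sigma$-representation for every finite $\sigma\ge2$.
\end{prop}

\begin{proof}
Let $|\rho-1|\le|\sigma-1|$. We may assume $\sigma\ne1$. Put $t=(\rho-1)/(\sigma-1)$ and $b=\smat{t}{\sqrt{1-t^2}}{0}{0}$, so that $\|b\|=1$ and $b^2=tb$. Comparing power series gives
\[
F_\sigma\bigl(\tfrac\sigma\rho zT\otimes b\bigr)=F_\rho(zT)\otimes b .
\]
By (D), if $\varPhi$ is a $w_\rho$-representation, then $\frac\sigma\rho\varPhi\otimes b$ is a $w_\sigma$-representation.

Conversely, by Theorem \ref{main}, \eqref{nil} and \eqref{upper}, every $\sigma$-radius operator space satisfies
\[
\W(x)\le(1+|\sigma-1|)\,\W\left(\smat0x00\right).
\]
In $(\C,w_\rho)$ we have $w_\rho(1)=(1+|\rho-1|)/\rho$ by (D), and $w_\rho\left(\smat0100\right)=1/\rho$. This forces $|\rho-1|\le|\sigma-1|$.
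\end{proof}

If $(X,\W)$ is a $\rho$-radius operator space, then Theorem \ref{main} and \eqref{nil} show that
\[
\cO(x)=\rho\,\W\left(\smat0x00\right)
\]
is an operator space structure on $X$, for which every $w_\rho$-representation is a complete isometry. Following the terminology of \cite{IN}, we say that $\W$ is \emph{affiliated} with $\cO$.

\begin{defn}
For an operator space $(X,\cO)$, put $\W_{\min}=\cO/\rho$ and
\[
\W_{\max}(x)=\inf\left\{\frac{\cO(y)}\rho:\ x=\alpha y\beta,\ \ \left\|\mat{0}{\alpha}{\beta}{(\rho-1)\beta\alpha}\right\|\le1\right\}.
\]
\end{defn}

For $\rho=2$ the norm condition is $\alpha\alpha^*+\beta^*\beta\le1$, and the next theorem reduces to \cite[Theorem 3.2]{IN}. Related factorizations of a single operator go back to Ando \cite{An} for $\rho=2$ and to Durszt \cite{Du} in general.

\begin{thm}
Let $(X,\cO)$ be an operator space and $0<\rho<\infty$. Then $\W_{\min}$ and $\W_{\max}$ are $\rho$-radius operator space structures affiliated with $\cO$. Every such structure $\W$ satisfies
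\[
\W_{\min}\le\W\le\W_{\max}\le(1+|\rho-1|)\W_{\min}.
\]
\end{thm}

\begin{proof}
Let $\psi:X\to\BH$ be a complete contraction, and let $x=\alpha y\beta$ be as in the definition, with $\cO(y)\le\rho$. For $S=z\psi(y)/\rho$ we have $F(z\psi(x))=\alpha S(1-c\beta\alpha S)^{-1}\beta$. By \eqref{transfer}, (D) and homogeneity,
\begin{equation}\label{cc}
w_\rho\circ\psi\le\W_{\max}.
\end{equation}

Next apply Lemma \ref{real} to $\cS=\{y:\cO(y)\le1\}$. Then $\psi_0=\pi|_X$ is a complete contraction. Let $w_\rho(\psi_0(x))<1$. As in the proof of Theorem \ref{main}, we get $F(x)=\alpha y(1-\delta y)^{-1}\beta$ with $\cO(y)\le1$ and $\smat0\alpha\beta\delta$ a contraction. With $\gamma=\delta-c\beta\alpha$, identity \eqref{feedback} gives $x=\rho\alpha y(1-\gamma y)^{-1}\beta$. By Lemma \ref{proj}, there are projections $p,q$ with
\[
x=(\alpha q)(\rho y)(p\beta),\qquad p\delta q=c(p\beta)(\alpha q).
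\]
Hence $\W_{\max}(x)\le1$. Together with \eqref{cc}, this shows that $\W_{\max}=w_\rho\circ\psi_0$.

Let $\psi_1$ be a completely isometric representation of $(X,\cO)$. The complete isometries $\psi_0\oplus\psi_1$ and $\psi_1\otimes\smat0100$ are $w_\rho$-representations of $\W_{\max}$ and $\W_{\min}$, by \eqref{cc} and \eqref{nil}. So both are affiliated with $\cO$.

By Theorem \ref{main}, any affiliated $\W$ equals $w_\rho\circ\varPhi$ for a complete isometry $\varPhi$. The three inequalities now follow from $\|T\|\le\rho w_\rho(T)$, from \eqref{cc}, and from \eqref{upper}.
\end{proof}

\end{document}
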